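\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title[Relative commutants and infinitesimals]{Relative commutants of
separable C*-algebras and the cofinality of the infinitesimals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The relative commutant of a separable infinite-dimensional C*-algebra
in its ultrapower is independent of the ultrafilter exactly when the
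Continuum Hypothesis holds, and the same is true of the ultrapower.
We give a short proof, based on the functional calculus of one positive
element. It includes the construction of the ultrafilters.
\end{abstract}

\maketitle

Throughout, $A$ is a separable infinite-dimensional C*-algebra, with or
without a unit, and $\cU$ and $\cV$ are nonprincipal ultrafilters on
$\bbN$. We identify $A$ with the constant sequences in its norm
ultrapower $A^{\cU}$ and put
\[
F_{\cU}(A)=A'\cap A^{\cU}.
\]
Kirchberg asked whether this algebra depends on $\cU$. We give a new
proof of the following answer.

\begin{thm}\label{T1}
For every separable infinite-dimensional C*-algebra $A$, each of these
statements implies the other two.
\begin{enumerate}
\item The algebras $F_{\cU}(A)$ are isomorphic for all $\cU$.
\item The algebras $A^{\cU}$ are isomorphic for all $\cU$.
\item The Continuum Hypothesis holds.
\end{enumerate}
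\end{thm}

Ge and Hadwin \cite{GeHa} showed that (3) implies (1) and (2), and that
(2) implies (3) for algebras with long chains of projections. Farah
\cite[Theorem~1]{Fa} stated Theorem~\ref{T1} for algebras of real rank
zero. His argument uses chains of projections that commute with given
finite subsets of $A$ and, as noted in \cite{FHS}, it does not reach
every such algebra. Farah, Hart and Sherman \cite{FHS} gave a proof
with no assumption on the real rank (see also \cite[\S5]{Lu}). They
obtain central sequences by distinguishing whether or not $A$ has
continuous trace, using a theorem of Akemann and Pedersen
\cite[Theorem~2.4]{AP} when it does not. They then establish an order
property for the relative commutant and analyze the gaps formed by the
resulting chains. All three papers take their ultrafilters from a
theorem of Dow \cite[Theorem~2.2]{Dow} and Shelah \cite[\S VI.3]{Sh}.

We keep their plan of recovering Dow's cardinal $\kappa(\cU)$ from the
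algebra, but we read it off the annihilator of a single positive
element~$a$. No chains have to be built or lifted: everything follows
from three identities for $a(a+\delta)^{-1}$, where $\delta$ is an
infinitesimal (Lemma~\ref{L.cutoff} and Proposition~\ref{P.sep}). A
suitable $a$ is found by one short argument for all $A$, without
structure theory (Lemma~\ref{L.dim}). We also prove the Dow--Shelah
theorem (Lemma~\ref{L.DS}) and the implications from (3)
(Proposition~\ref{P.CH}). Beyond the basic theory of C*-algebras, only
the following two textbook facts are quoted.
\begin{enumerate}
\item[(F1)] An infinite-dimensional C*-algebra contains an infinite
sequence of pairwise orthogonal positive elements of norm one. (Its
maximal abelian subalgebras are infinite-dimensional; see \cite{Og}.)
\item[(F2)] A closed two-sided ideal of a C*-algebra $B$ has an
approximate unit of positive contractions $u_\lambda$ such that
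$\|[u_\lambda,b]\|\to0$ for all $b\in B$ (\cite[Theorem~1]{Ar}).
\end{enumerate}

\subsection*{Notation}
A bounded sequence $a(n)$ represents the element $\ba$ of the
ultrapower. A statement holds for \emph{$\cU$-most} $n$ if it holds on
a set in $\cU$. We write $\tilde A$ for the unitization of $A$ and
$\sigma(a)$ for the spectrum of $a$, and we fix a dense sequence
$s_0,s_1,\dots$ in the unit ball of $A$.

\medskip

The use of (F2) to produce central sequences is familiar (see, e.g.,
\cite{Ki} and \cite{FH}). Here it is applied to strongly null sequences.

\begin{lemma}\label{L.dim}
The algebra $F_{\cU}(A)$ is infinite-dimensional. Hence it has a
positive element whose spectrum accumulates at $0$.
\end{lemma}

\begin{proof}
Represent $A$ faithfully on a Hilbert space. Let
$J\subseteq\ell^\infty(A)$ be the C*-algebra of sequences $(y_k)$ such
that $y_k\to0$ and $y_k^*\to0$ strongly. It is an ideal in the
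C*-algebra generated by $J$ and the constant sequences. A sequence
$(x_k)$ in $A$ as in (F1) belongs to $J$, because
$\sum_k\|x_k\xi\|^2\leq\|\xi\|^2$ for every vector $\xi$.

Fix $n$. By (F2) there is a positive contraction $(u_k)\in J$ with
\[
\|u_kx_k-x_k\|<1/2\quad\text{and}\quad\|[u_k,s_j]\|<2^{-n}
\qquad\text{for all $k$ and all $j\leq n$.}
\]
Then $\|u_k\|>1/2$. Since $u_l\to0$ strongly, for each $k$ we have
$\|u_k-u_l\|>1/2$ for all large $l$. So there is a subsequence
$u_0(n),u_1(n),\dots$ whose terms are at distance greater than $1/2$
from one another.

Letting $n$ vary, we obtain contractions $\bu_0,\bu_1,\dots$ in
$F_{\cU}(A)$ at distance at least $1/2$ from one another. Thus the unit
ball of $F_{\cU}(A)$ is not compact. For the second assertion take
$\bx_k\in F_{\cU}(A)$ as in (F1). The spectrum of $\sum_k2^{-k}\bx_k$
contains every $2^{-k}$.
\end{proof}

An \emph{infinitesimal} is a function $\delta\colon\bbN\to(0,\infty)$
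with $\lim_{\cU}\delta=0$. Write $\e\leq_{\cU}\delta$ if
$\e(n)\leq\delta(n)$ for $\cU$-most $n$. A statement holds for
\emph{all large $\delta$} if there is an infinitesimal $\e$ such that
it holds for every infinitesimal $\delta\geq_{\cU}\e$. For example,
taking $\e(n)=\sqrt{\eta(n)}+2^{-n}$ shows that
\begin{equation}\tag{$*$}\label{E.small}
\text{if $\eta\geq0$ and $\lim\nolimits_{\cU}\eta=0$, then
$\lim\nolimits_{\cU}\eta/\delta=0$ for all large $\delta$.}
\end{equation}

Let $\kappa(\cU)$ be the least cardinality of a cofinal set of
infinitesimals. (On taking reciprocals, this becomes the coinitiality
of the infinite part of $\bbN^{\bbN}/\cU$, the cardinal studied
in~\cite{Dow}.) Any two infinitesimals are comparable and there is no
largest one, so a set of infinitesimals is cofinal if and only if it
has no upper bound.

\begin{lemma}\label{L.cutoff}
Let $C$ be $A^{\cU}$ or $F_{\cU}(A)$, and let $\ba\in C$ be represented
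by positive elements $a(n)$. For an infinitesimal $\delta$ define a
positive contraction $\ba_\delta\in A^{\cU}$ by
\[
a_\delta(n)=a(n)\bigl(a(n)+\delta(n)\bigr)^{-1}.
\]
\begin{enumerate}
\item $\ba\ba_\delta=\ba$ for every $\delta$.
\item If $\bx\in\tilde A^{\cU}$ and $\ba\bx=0$, then $\ba_\delta\bx=0$
for all large $\delta$.
\item $\ba_\delta\in C$ for all large $\delta$.
\item If $\sigma(\ba)$ accumulates at $0$, then
$\ba_\delta\neq\ba_\delta^2$ for a cofinal set of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppress $n$ and let $r=(a+\delta)^{-1}\in\tilde A$. Then
$\|r\|\leq1/\delta$ and $a_\delta=1-\delta r$, so for $x\in\tilde A$
\[
a-aa_\delta=\delta a_\delta,\qquad
a_\delta x=rax,\qquad
[a_\delta,x]=\delta\,r[a,x]r.
\]
The first identity gives (1). The second gives
$\|a_\delta x\|\leq\|ax\|/\delta$, and (2) follows by \eqref{E.small}.
The third gives $\|[a_\delta,x]\|\leq\|[a,x]\|/\delta$. Hence (3), which
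needs proof only for $C=F_{\cU}(A)$, follows by applying \eqref{E.small}
to $\eta(n)=\sum_j2^{-j}\|[a(n),s_j]\|$.

For (4), fix an infinitesimal $\e$. Let $\delta(n)$ be the least point
of $\sigma(a(n))\cap[\e(n),\infty)$, or $1$ if this set is empty.
Suppose $0<t\in\sigma(\ba)$. Then $\sigma(a(n))$ meets $(t/2,2t)$ for
$\cU$-most $n$, since otherwise $g(\ba)=0$ for every continuous $g$
supported in that interval. As $\lim_{\cU}\e=0$, for $\cU$-most $n$ we
get $\delta(n)\in\sigma(a(n))$ and $\e(n)\leq\delta(n)<2t$. Since $t$
can be arbitrarily small, $\delta$ is an infinitesimal above $\e$.
Moreover $1/2\in\sigma(a_\delta(n))$ for $\cU$-most $n$, and so
$\|\ba_\delta-\ba_\delta^2\|=1/4$.
\end{proof}

Our isomorphism invariant is an uncountable variant of Pedersen's SAW*
property \cite{Pe}. For countable $X$, separation properties of this
kind are known to hold in all ultrapowers and relative commutants
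(\cite{Ki}, \cite{FH}).

\begin{definition}\label{D.sep}
A C*-algebra $C$ has \emph{$\aleph_1$-separation} if for every positive
$a\in C$ and every $X\subseteq C$ with $|X|\leq\aleph_1$ and $aX=0$
there is a positive $e\in C$ such that $ae=a$ and $eX=0$.
\end{definition}

\begin{prop}\label{P.sep}
Let $C$ be $A^{\cU}$ or $F_{\cU}(A)$. Then $C$ has
$\aleph_1$-separation if and only if $\kappa(\cU)>\aleph_1$.
\end{prop}

\begin{proof}
The numbers (1)--(4) refer to Lemma~\ref{L.cutoff}. Suppose
$\kappa(\cU)>\aleph_1$, and let $\ba$ and $X$ be as in
Definition~\ref{D.sep}. Any $\aleph_1$ infinitesimals have an upper
bound, so by (2) and (3) there is a $\delta$ such that $\ba_\delta X=0$
and $\ba_\delta\in C$. By (1) we can take $\be=\ba_\delta$.

Suppose $\kappa(\cU)\leq\aleph_1$, and let
$\ba\in F_{\cU}(A)\subseteq C$ be the element given by
Lemma~\ref{L.dim}. By (3) and (4) there is a cofinal set $E$ of at most
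$\aleph_1$ infinitesimals such that
\[
\bx_\delta=\ba_\delta-\ba_\delta^2,\qquad\delta\in E,
\]
are nonzero elements of $C$. By (1), $\ba\bx_\delta=0$. Now let
$\be\in C$ be positive with $\ba(1-\be)=0$. By (2),
$\ba_\delta(1-\be)=0$ for some $\delta\in E$. Taking adjoints gives
$\be\ba_\delta=\ba_\delta$, and so $\be\bx_\delta=\bx_\delta\neq0$.
Thus $\aleph_1$-separation fails for $\ba$ and
$X=\{\bx_\delta:\delta\in E\}$.
\end{proof}

The next lemma is the theorem of Dow and Shelah. Its proof starts from
independent functions and a maximal filter, a method that comes from
\cite{Ku} and \cite[\S VI.3]{Sh}. To shorten the rest we use a topology
in which every dense set is open, of the kind introduced by Hewitt
\cite{He}.

\begin{lemma}\label{L.DS}
If $\kappa\leq2^{\aleph_0}$ is an uncountable regular cardinal, then
$\kappa(\cU)=\kappa$ for some $\cU$.
\end{lemma}

\begin{proof}
In place of $\bbN$ we use the countable index set $I=\bbQ[t]$. Fix
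distinct reals $t_\alpha$, for $\alpha<\kappa$, and define
$f_\alpha\colon I\to\bbN$ by $f_\alpha(q)=\lfloor|q(t_\alpha)|\rfloor$.
A \emph{cylinder} is a finite intersection of sets $\{f_\alpha=m\}$
with distinct indices $\alpha$. Every cylinder is nonempty: interpolate
the values $m+1/2$ by a real polynomial and perturb its coefficients.
By Zorn's lemma there is a filter $\cD$ on $I$ that is maximal among
those whose members meet every cylinder.

For $\alpha\leq\kappa$ let $\tau_\alpha$ be the topology on $I$
generated by $\cD$ and the sets $\{f_\beta=m\}$ with $\beta<\alpha$.
These topologies have three properties.
\begin{enumerate}
\item[(a)] For $\alpha<\kappa$, every nonempty set in $\tau_\alpha$
meets every set $\{f_\alpha=m\}$. This holds because the members of
$\cD$ meet all cylinders.
\item[(b)] $\tau_\kappa=\bigcup_{\alpha<\kappa}\tau_\alpha$. Indeed,
$I$ is countable, so each open set is a countable union of basic ones.
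\item[(c)] Every $\tau_\kappa$-dense set $Z$ is in $\cD$. Indeed, for
$Y\in\cD$ the set $Z\cap Y$ meets every cylinder, and $\cD$ is maximal.
\end{enumerate}

We choose an increasing sequence of families
$\cW_\alpha\subseteq\tau_\alpha$, for $\alpha<\kappa$, each maximal
among the subsets of $\tau_\alpha$ with the finite intersection
property. Let $\cW_0=\cD=\tau_0\setminus\{\emptyset\}$, and at a limit
stage extend the union of the earlier families. Let $\cW_{\alpha+1}$
contain $\cW_\alpha$ and all sets
\begin{equation}\tag{$**$}\label{E.diag}
\bigcup_{m\geq k}\bigl(G_m\cap\{f_\alpha=m\}\bigr),
\qquad\text{where $k\in\bbN$ and all $G_m$ are in $\cW_\alpha$.}
\end{equation}
These sets are in $\tau_{\alpha+1}$. Adding them preserves the finite
intersection property: given finitely many of them, take one $m$ above
all the $k$ involved and apply (a).

Let $\cU$ be an ultrafilter on $I$ that includes every $\cW_\alpha$. By
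maximality, $\cU\cap\tau_\alpha=\cW_\alpha$. By \eqref{E.diag},
$\lim_{\cU}f_\alpha=\infty$. So $\cU$ is nonprincipal and
$\delta_\alpha=2^{-f_\alpha}$ is an infinitesimal.

Given an infinitesimal $\e$, let $G_m$ be the $\tau_\kappa$-interior of
the set $X_m=\{\e\leq2^{-m}\}\in\cU$. The set $G_m\cup(I\setminus X_m)$
is dense, hence in $\cU$ by (c), and therefore $G_m\in\cU$. By (b), for
every sufficiently large $\alpha<\kappa$ all the $G_m$ lie in
$\cU\cap\tau_\alpha=\cW_\alpha$. For such $\alpha$ the set
\eqref{E.diag} is in $\cU$, and $\e\leq\delta_\alpha$ on it. Thus
$\{\delta_\alpha:\alpha<\kappa\}$ is cofinal and, since $\kappa$ is
regular, any set of fewer than $\kappa$ infinitesimals is bounded by
some $\delta_\alpha$.
\end{proof}

\begin{corollary}\label{C.notCH}
If $2^{\aleph_0}>\aleph_1$, then there are $\cU$ and $\cV$ with
$F_{\cU}(A)\not\cong F_{\cV}(A)$ and $A^{\cU}\not\cong A^{\cV}$.
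\end{corollary}

\begin{proof}
By Lemma~\ref{L.DS} we can arrange $\kappa(\cU)=\aleph_1$ and
$\kappa(\cV)=\aleph_2$. By Proposition~\ref{P.sep}, $F_{\cV}(A)$ and
$A^{\cV}$ have $\aleph_1$-separation, while $F_{\cU}(A)$ and $A^{\cU}$
do not.
\end{proof}

What remains of Theorem~\ref{T1} is the result of Ge and Hadwin. Its
proof is Keisler's classical saturation and back-and-forth argument
(see \cite[\S6.1]{CK}), and we claim no novelty for it.

\begin{prop}\label{P.CH}
If $2^{\aleph_0}=\aleph_1$, then for all $\cU$ and $\cV$ there is an
isomorphism $A^{\cU}\to A^{\cV}$ that fixes $A$ pointwise. It therefore
maps $F_{\cU}(A)$ onto $F_{\cV}(A)$.
\end{prop}

\begin{proof}
Regard $A$ as an ordinary first-order structure in a countable
language, with sum, product, adjoint, multiplication by each scalar in
$\bbQ+i\bbQ$, the constants $s_j$, and the predicates $\|x\|<q$ for
$q\in\bbQ$. Let $\bar a=(a_\xi)_{\xi<\gamma}$ and
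$\bar b=(b_\xi)_{\xi<\gamma}$ be families of sequences in $A$, not
necessarily bounded. Say that they \emph{match} if every formula that
is true of $\bar a(n)$ for $\cU$-most $n$ is true of $\bar b(n)$ for
$\cV$-most $n$. The converse then follows by taking negations. The
empty families match.

Suppose countable families $\bar a$ and $\bar b$ match, and let $a$ be
another sequence. List as $\varphi_0,\varphi_1,\dots$ the formulas that
are true of $(\bar a(n),a(n))$ for $\cU$-most $n$. For each $k$, the
statement $\exists x\bigwedge_{j<k}\varphi_j(\bar b(n),x)$ holds for
$\cV$-most $n$. Let $b(n)$ be a witness for the largest $k\leq n$ for
which it holds. Then $(\bar a,a)$ and $(\bar b,b)$ match. Symmetrically,
we can prescribe $b$ and find $a$.

There are $2^{\aleph_0}=\aleph_1$ sequences in $A$. Alternating between
the two sides for $\aleph_1$ steps, and taking unions at limits, we
obtain matching families $\bar a$ and $\bar b$ each of which lists all
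sequences. For every term $P$ of the language,
\[
\lim_{n\to\cU}\|P(\bar a(n))\|=\lim_{n\to\cV}\|P(\bar b(n))\|
\quad\text{in }[0,\infty].
\]
A sequence whose norms have a finite limit along an ultrafilter is
bounded on a set in that ultrafilter, and so determines an element of
the ultrapower. By the displayed equality, $\ba_\xi\mapsto\mathbf b_\xi$
(for such sequences) is a well-defined isometry of $A^{\cU}$ onto
$A^{\cV}$ that preserves the operations of the language and fixes each
$s_j$. By continuity it is complex linear and fixes $A$.
\end{proof}

Corollary~\ref{C.notCH} and Proposition~\ref{P.CH} together prove
Theorem~\ref{T1}, and in particular its real rank zero case
\cite[Theorem~1]{Fa}.

\end{document}
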